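\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand\C{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\g{\mathfrak g}
\newcommand\so{\mathfrak{so}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\p{\partial}
\newcommand\ep{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Universally defined representations]{Universally defined representations of simple Lie conformal superalgebras for arbitrary generating sets}
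\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite simple Lie conformal superalgebra other than a current algebra, we find all irreducible finite representations that are universally defined, in the sense of Kolesnikov, with respect to some set of homogeneous generators. For $W_n$ ($n\ge1$), $S_{n,b}$ and $\widetilde S_n$ these are the representations of rank $2^n$. In particular, the two known envelopes of $W_n$ belong to a one-parameter family. For $K_3$, $K_4'$ and $CK_6$ they are the representations of rank $4$, $4$ and $8$, respectively. For $K_n$, $n\ge5$, there are none.
\end{abstract}

\maketitle

\section{Introduction}

A Lie conformal superalgebra $L$ need not have a largest associative envelope. Roitman \cite{Ro} showed that one appears after fixing a generating set $B$ and a bound $N$ for the locality of the generators. Kolesnikov \cite{Ko} used these envelopes $U_N(L,B)$ to introduce universally defined representations. These are the irreducible finite representations whose associative envelope is presented by the brackets of $L$ and the locality of the generators alone.

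The main theorem of \cite{Ko}, which builds on the Gr\"obner--Shirshov bases of \cite{Ko2}, states that $W_n$, $n\ge1$, has exactly two such envelopes for a certain set of $2n+1$ generators. The same paper gives one envelope each for $\Vir$ and $K_1$. It also shows that two particular representations of $K_n$, $n>2$, are not universally defined for the standard generators. We know of no later work on the question.

The property survives when $B$ is enlarged, so it is natural to ask which representations have it for at least one $B$. Finite simple Lie conformal superalgebras were classified in \cite{FK}, and their irreducible finite modules were studied in \cite{CK,CL,BKLR,BKL,BKL6,BC}. We answer the question for all of these superalgebras except the current ones, which are not treated here. \emph{An irreducible finite representation on $V$ is universally defined with respect to some set of homogeneous generators exactly in the following cases:}
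\begin{itemize}
\item $L=W_n$ ($n\ge1$), $S_{n,b}$ or $\widetilde S_n$, and $\rank V=2^n$ (Theorems \ref{thmW}, \ref{thmS});
\item $L=K_3$ or $K_4'$, and $\rank V=4$ (Theorems \ref{thmK}, \ref{thmK4});
\item $L=CK_6$ and $\rank V=8$ (Theorem \ref{thmK});
\item $L=\Vir$ or $K_1$, and the envelope is the one given in \cite{Ko} (Example \ref{small}).
\end{itemize}
Recall that $K_2\simeq W_1$. In each case a finite generating set suffices. The superalgebras $K_n$, $n\ge5$, have no universally defined representations at all.

A parenthetical remark in the proof of \cite[Theorem 5.3]{Ko} says that larger generating sets of $W_n$ give nothing new. That theorem is unaffected, but the remark is incorrect: by adding one suitable generator we obtain any member of a one-parameter family of non-isomorphic envelopes.

We work with annihilators in the enveloping algebra of $\Coeff L$ instead of Gr\"obner--Shirshov bases. There the locality relations are quadratic elements, analogous to the differentiators of \cite{BF}; for annihilators of density modules on the line see \cite{CG}. Our positive results use Peirce decompositions, in the spirit of the work on associative envelopes of Jordan superalgebras in \cite{MZ}. For the negative results we construct a second module with the same locality relations. It usually consists of pseudoforms in the sense of \cite{BL}, and in the contact case it extends the complex of \cite{BKL}. The small representations of $K_3$, $K_4'$ and $CK_6$ are themselves known \cite{CL,Po}.

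\section{Main definitions}

The ground field is $\C$, and $H=\C[D]$. Throughout, $L$ is a finite simple Lie conformal superalgebra that is not a current algebra. By \cite{FK} it is one of
\[
W_n\ (n\ge0),\quad S_{n,b}\ (n\ge2),\quad \widetilde S_n\ (n\ge2\text{ even}),\quad K_n\ (n\ne4),\quad K_4',\quad CK_6 .
\]
Each of them contains a copy of $\Vir=W_0=K_0$. Generators are always homogeneous with respect to parity. Irreducible modules are assumed finite and non-trivial, so they are free over $H$.

The Lie superalgebra $\cL=\Coeff L$ is spanned by the elements $a(f)$, where $a\in L$, $f\in\C[t^{\pm1}]$, and $(Da)(f)=-a(f')$. Simplicity of $L$ has the following consequence.
\begin{itemize}
\item[(G)] An ideal of $\cL$ containing $a(f)$ for some $a\ne0$ and all $f$ is equal to $\cL$.
\end{itemize}
Let $U^+$ be the augmentation ideal of $U(\cL)$, and put $U_2=\cL+\cL\cL\subset U^+$. The \emph{locality relations} of order $N$ for homogeneous $a,b\in L$ are
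\begin{equation}\label{loc}
\sum_{s\ge0}(-1)^s\binom Ns a(t^{k-s})\,b(t^{l+s})\in U_2,\qquad k,l\in\mathbb Z .
\end{equation}
For a generating set $B$ and a function $N\colon B\times B\to\mathbb Z_+$, let $I_N(B)$ be the ideal generated by the relations of order $N(a,b)$ for all $a,b\in B$. Then $U_N(L,B)$ is the associative conformal algebra generated by the series $\sum_k a(t^k)z^{-k-1}$ over $U^+/I_N(B)$, see \cite{Ro} and \cite[Section 4]{Ko}.

For a representation $\rho\colon L\to\Cend V$, let $A_\rho$ be the associative conformal algebra generated by $\rho(L)$. Let $N_\rho(a,b)$ be the least $N$ such that $\rho(a)\circ_m\rho(b)=0$ for all $m\ge N$.

\begin{defn}[Kolesnikov \cite{Ko}]
An irreducible representation $\rho$ is \emph{universally defined with respect to} $B$ if the natural map $U_{N_\rho}(L,B)\to A_\rho$ is an isomorphism.
\end{defn}

If $B$ is not mentioned, we mean that this holds for some $B$.

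To avoid signs, we often write multilinear identities for even arguments only. As usual, the scalars are then extended by an auxiliary Grassmann algebra. With this convention every element of $U_2$ has the form $\sum_{s\ge1}x_s^2+x_0$ with even $x_s\in\cL$.

\section{Associative envelopes and annihilators}

We recall the general description of irreducible modules from \cite{CK,CL,BKLR,BKL,BKL6,BC}. The annihilation superalgebra of $L$ has a standard grading $\bigoplus\g_j$ (after completion, if necessary), where $\g_0$ is $\gl(1|n)$, $\mathfrak{sl}(1|n)$, $\mathfrak{cso}_n$ or $\mathfrak{cso}_4\oplus\C$. Up to a shift $D\mapsto D+\alpha$, an irreducible module $V$ is the irreducible quotient of the module induced from its space of singular vectors. This space is an irreducible finite-dimensional $\g_0$-module, which we write as $F^*$. Since $F^*$ has no odd endomorphisms, $V$ remains irreducible when the parity is forgotten.

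For $A=\C[t^{\pm1}]\otimes\Lambda(m)$, let $\cD(A)$ be the algebra of differential operators on $A$, and put $\cD=\cD(\C[t^{\pm1}])$. The ring $\cD(A)\simeq M_{2^m}(\cD)$ is simple and hereditary. A representation $\rho$ of rank $r$ induces a homomorphism
\[
U^+\to\Coeff\Cend_r=M_r(\cD).
\]
Its kernel $J_\rho$ is not changed by a shift of $D$.

\begin{lem}\label{crit}
Let $\rho$ be irreducible. Then $J_\rho$ is a maximal ideal of $U^+$. Moreover, $\rho$ is universally defined with respect to $B$ if and only if $I_{N_\rho}(B)=J_\rho$.
\end{lem}

\begin{proof}
By \cite[Theorem 5.5.1]{Ko4}, an irreducible subalgebra of $\Cend_r$ is either conjugate to the current subalgebra or equal to $M_r(\C[D,v])Q(v-D)$ with $\det Q\ne0$. The first case is impossible for $A_\rho$, because $L\supseteq\Vir$. In the second case $\Cend_r/A_\rho$ is free over $H$, so $\Coeff A_\rho$ embeds into $M_r(\cD)$. Thus $\Coeff A_\rho=U^+/J_\rho$ is a left ideal $P=M_r(\cD)Q$, where $Q$ is not a zero divisor. Since $M_r(\cD)$ is simple, $PxP=P$ for every non-zero $x\in P$. Hence $J_\rho$ is maximal.

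We always have $I_{N_\rho}(B)\subseteq J_\rho$. If equality holds, then $U_{N_\rho}(L,B)\to A_\rho$ is injective. Conversely, if this map is an isomorphism, the universal property of $\Coeff A_\rho$ gives a homomorphism $U^+/J_\rho\to U^+/I_{N_\rho}(B)$ that is the identity on $\cL$.
\end{proof}

For an $\cL$-module $M$, let $J(M)$ be its annihilator in $U^+$. Let $I(M)$ be the ideal generated by all families \eqref{loc} contained in $J(M)$. Taylor expansion at $t=1$ makes $V$ an $\cL$-module. This action factors through the simple ring $M_r(\cD)$, so $J(V)=J_\rho$.

The antipode $S$ permutes the families \eqref{loc} up to sign. Both the linear dual and the conformal dual of $V$ have annihilator $S(J_\rho)$. Therefore, \emph{if $J(M)$ equals $J_\rho$ or $S(J_\rho)$, then $\rho$ is universally defined if and only if $I(M)=J(M)$.}

\begin{exmp}\label{small}
By \cite{CK}, the irreducible representations of $\Vir=Hv$ have the form $v(f)\mapsto f\p_t+\Delta f'$, up to a shift. Those of $K_1=Hv\oplus Hg$ have the form
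\[
v(f)\mapsto\begin{pmatrix}f\p_t+\Delta f'&0\\0&f\p_t+(\Delta+\frac12)f'\end{pmatrix},\qquad
g(f)\mapsto\begin{pmatrix}0&f\\ f\p_t+2\Delta f'&0\end{pmatrix}.
\]
For $\Vir$ we get $N_\rho(v,v)=3$, except that the value is $2$ for $\Delta\in\{0,1\}$. For $K_1$ we get $N_\rho(v,v)=3$, $N_\rho(g,g)=2$ and $N_\rho(v,g)=N_\rho(g,v)=3$, except that the last two values are $2$ for $\Delta\in\{0,\frac12\}$. The exceptional representations are universally defined \cite[Example 4.5, Theorem 6.1]{Ko}.

Every homogeneous element is $P(D)v$ or $P(D)g$, and the factor $P(D)$ raises the locality by $\deg P$. So for the remaining $\Delta$ the ideal $I(V)$ lies in the kernel of the representation with $\Delta=0$. That kernel differs from the maximal ideal $J(V)$, whence $I(V)\ne J(V)$.
\end{exmp}

\section{Universally defined representations of $W_n$}

Let $n\ge1$, $\cO=\C[t^{\pm1}]\otimes\Lambda(\xi_1,\dots,\xi_n)$ and $\p_i=\p/\p\xi_i$. Then $\Coeff W_n=\Der\cO$. Vector fields act on the algebra of forms $\Omega=\cO[dt,d\xi_1,\dots,d\xi_n]$, where $dt$ is odd and the $d\xi_i$ are even.

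Identify $\gl(1|n)$ with the endomorphisms of the space of constant $1$-forms. Define $j(X)\in\cO\otimes\gl(1|n)$ by $j(X)dz=d(Xz)$ for linear functions $z$. For a $\gl(1|n)$-module $F$, the tensor module $T(F)=\cO\otimes F$ has the action $X\mapsto X+j(X)$. The one-dimensional modules $F$ give the representations
\[
\rho_c\colon X\mapsto X+c\dv X\in\cD(\cO),\qquad c\in\C .
\]
Their kernels are distinct, since $\rho_c(\xi_1\p_1)$ has eigenvalues $-c$ and $1-c$. The two envelopes of \cite{Ko} correspond to $c=0,1$ and to the generating set $B_0=\{\p_t,\xi_i\p_t,\p_i\}$.

For $n\ge2$, every irreducible module over $W_n$, $S_{n,b}$ or $\widetilde S_n$ is a tensor module, a cokernel in the conformal de Rham complex, or the dual of such a cokernel \cite{BKLR}. Since $J(d\Omega^0)=J(\cO)$, this gives the first part of the next statement.

\begin{prop}[\cite{BKLR,CL}]\label{list}
Let $n\ge2$, and let $\rho$ be an irreducible representation of $W_n$, $S_{n,b}$ or $\widetilde S_n$. Then $J_\rho$ or $S(J_\rho)$ equals $J(M)$, where either
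\begin{enumerate}
\item $M=T(F)$ with $F$ irreducible, and the rank is $2^n\dim F$; or
\item $M=d\Omega^k$ with $k\ge1$, and the rank is $2^n\binom{n+k-1}k$.
\end{enumerate}
For $W_1$, case \textup{(1)} always holds after a twist by an automorphism.
\end{prop}

Indeed, by \cite{CL} the irreducible modules of $W_1\simeq K_2$ are the tensor modules of rank $4$ and two families of rank $2$. One family is given by the $\rho_c$, and the outer automorphism of $K_2$ interchanges the two.

\begin{thm}\label{thmW}
An irreducible representation of $W_n$, $n\ge1$, is universally defined if and only if its rank is $2^n$. For $c\ne0,1$, the representation $\rho_c$ is universally defined with respect to $B_0\cup\{v_c\}$, where $v_c=(1-c)\p_t+cD(\xi_1\p_1)$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} The cases $c=0,1$ are \cite[Theorem 5.3]{Ko}, so let $c\ne0,1$. Put $A=\C[t^{\pm1}]\otimes\Lambda(\xi_2,\dots,\xi_n)$. For $f\in A$ and $X\in\Der A$, write
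\[
p(f)=f\p_1,\qquad h(f)=f\xi_1\p_1,\qquad \ell(X)=X,\qquad q(X)=\xi_1X .
\]
These elements span $\cL$. They have degrees $-1,0,0,1$ with respect to $\ad h$, where $h=h(1)$. We have $v_c(g)=(1-c)\ell(g\p_t)-c\,h(g')$, and its image is $(1-c)g\p_t+cg'\p_1\xi_1$. Hence $\rho_c$ satisfies the locality relations
\begin{equation}\label{three}
p(f)p(g)=0,\qquad q(f\p_t)q(g\p_t)=0,\qquad p(f)v_c(g)=p(fg)v_c(1)
\end{equation}
for $f,g\in\C[t^{\pm1}]$. Let $\cU$ be the quotient of $U^+$ by these relations, and let $K$ be the kernel of $\cU\to\cD(\cO)$. We must show that $K=0$.

Apply $\ad\ell(f\p_t)$ and then $\ad h(g)$ to $p(t)p(1)=0$. This gives $p(f)p(g)=0$ for all $f,g\in A$. Applying $\ad q(X)$ and reordering the factors, we get
\begin{equation}\label{star}
p(g)\bigl(\ell(fX)+h(Xf)\bigr)-p(f)\bigl(\ell(gX)+h(Xg)\bigr)=p(gXf-fXg).
\end{equation}
Applying $\ad h(t)$ to the last relation in \eqref{three} gives $p(f)h(g)=p(fg)h$ for $f,g\in\C[t^{\pm1}]$. Take $X=\p_t$, $f=t$, $g=1$ in \eqref{star} and use \eqref{three}. We obtain $p(1)h=(1-c)p(1)$. It follows that
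\begin{equation}\label{ph}
p(f)h(g)=(1-c)p(fg),\qquad f,g\in A .
\end{equation}
Here $\ad h(A)$ makes $f$ arbitrary, and $\ad\ell(g\p_t)$ applied to the case $g=t$ makes $g$ arbitrary. Now \eqref{star} with $f=1$ reads $p(g)\ell(X)=p(1)\ell(gX)-c\,p(Xg)$. Therefore
\begin{equation}\label{pl}
p(f)\ell(gX)=p(fg)\ell(X)+c\,p(fXg).
\end{equation}
By \eqref{ph} and \eqref{pl}, the space $P=p(A)U(\cL_0)\subset\cU$ is spanned by the products of the $p(f)$ with ordered monomials in $\ell(\p_t),\ell(\p_2),\dots,\ell(\p_n)$. Comparing their images in $\cD(\cO)$ shows that $P\cap K=0$.

Put $p=p(1)$, so that $ph=(1-c)p$ and $hp=-cp$. Then every element of $p\,\cU p$ has degree $-1$. By the PBW theorem $p\,\cU\subseteq P\,U(\cL_1)$, so $p\,\cU p\subseteq P$ and $pKp=0$. By (G), $p$ generates $\cU$ as an ideal. Hence $\cU K\cU=0$.

Let $\ep\in\cU$ be a polynomial in $h$ without constant term whose image is $1$. It exists because $c\ne0,1$. It now suffices to show that $\ep$ is a unit element of $\cU$.

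Suppose first that $n=1$. Then $\cL_1\cL_1=0$ by \eqref{three}, so only the degrees $-1$ and $0$ occur in $p\,\cU$ and in $\cU p$. An element $y\in pK$ satisfies $yh=0$ and $hy=-cy$. It thus has degree $-c$, and so $y=0$. Similarly, an element of $Kp$ has degree $c-1$ and vanishes. Hence $\cU K=K\cU=0$. It follows that $\ep xy=xy=xy\ep$ for all $x,y\in\cU$, and $\cU^2=\cU$.

For general $n$, the case just proved shows that $\ep$ is a unit element of the subalgebra generated by $\Coeff W_1$. So $\ep$ commutes with $p$, $q(\p_t)$ and $\cL_0$, which generate $\cL$. Thus $\ep$ is central. Since $\ep p=p$, it is a unit element of $\cU$.

\emph{Necessity.} We use the following lemma.

\begin{lem}\label{quad}
Let $u\in U_2$.
\begin{enumerate}
\item Let $F$ be irreducible with $\dim F>1$. If $u$ annihilates $T(F)$, then $u$ annihilates $\cO$. Moreover, $\p_1\cdot t\p_1$ and \textup(for $n\ge2$\textup) $(\xi_1\p_2)^2$ do not annihilate $T(F)$.
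\item Let $n\ge2$ and $k\ge1$. If $u$ annihilates $d\Omega^k$, then it annihilates every closed element of degree $k+1$ in $\Omega[(d\xi_1)^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=\sum X_s^2+X_0$. Let $z=z_0t+\sum z_i\xi_i$ be a generic even linear function, so that $z_0$ is an even indeterminate and the other $z_i$ are odd. The second order symbol of $u$ on $T(F)$ is $\sum(X_sz)^2$. If it vanishes, then $u$ acts on $\cO$ as a vector field $Y$. In that case $u$ acts on $T(F)$ as a first order operator with symbol $Yz+\tau_z$, where
\[
\tau_z=2\sum(X_sz)\,j(X_s),\qquad \tau_z\,dz=d\sum(X_sz)^2=0 .
\]

(1) Both symbols vanish. Only central elements of $\gl(1|n)$ act on $F$ by scalars, so $\tau_z$ is a multiple of the identity matrix. Then $\tau_zdz=0$ gives $\tau_z=0$, and hence $Y=0$. The two elements named in the statement have $\tau_z\ne0$.

(2) We have $d\circ u=0$ on $\Omega^k$, and the symbol of $d$ is multiplication by $dz$. Hence $\sum(X_sz)^2=0$, and $dz\cdot(Yz+\tau_z)(d\xi_i)^k=0$. With $Z=-Y/k$ this gives $dz\cdot(\tau_z-Zz)d\xi_i=0$. The same holds with $dz$ in place of $d\xi_i$, and therefore with $dt$. For a second generic function $y$, the $1$-form
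\[
\kappa(z,y)=\tau_z\,dy-(Zz)\,dy+(Zy)\,dz
\]
thus satisfies $dz\cdot\kappa=0$ and $\kappa(z,z)=0$.

Write $\kappa=\kappa_0dt+\sum\kappa_id\xi_i$. Then $z_0\kappa_i=\pm z_i\kappa_0$ for all $i\ge1$. Since $n\ge2$ and $\kappa_0$ is linear in $z$, this forces $z_0$ to divide $\kappa_0$. So $\kappa=\gamma(y)dz$, and $\kappa(z,z)=0$ gives $\kappa=0$.

Let $\mathcal N$ be the degree operator on forms, and put $w=(\mathcal N-k)L_Z-d\,i_Z$. Both $u$ and $w$ are differential operators of order at most two on the algebra $\Omega$, and both commute with $d$. They agree on $\cO$, and $(u-w)(z\,dy)=\kappa(z,y)=0$. Hence they agree on all products of at most two generators of $\Omega$. So $u=w$ on $\Omega$ and on its localization. On a closed form of degree $k+1$ we have $w=L_Z-d\,i_Z=0$.
\end{proof}

Let $M$ be as in Proposition \ref{list}, of rank greater than $2^n$, and suppose $I(M)=J(M)$. If $M=T(F)$, then $J(M)\subseteq J(\cO)$, and equality follows by maximality. This is impossible, because the elements named in Lemma \ref{quad}(1) annihilate $\cO$.

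If $M=d\Omega^k$, then $J(M)$ annihilates $dt\,(d\xi_1)^{-1}(d\xi_2)^{k+1}$. No power of $\xi_2\p_1$ annihilates this element, whereas some power annihilates $M$. This is again a contradiction.
\end{proof}

\section{Universally defined representations of $S_{n,b}$ and $\widetilde S_n$}

Here $n\ge2$, and $\cL\subset\Der\cO$ preserves the volume form $e^{bt}\mathrm{vol}$ or $(1+\xi_1\cdots\xi_n)\mathrm{vol}$, respectively. Grade $\cL$ by the adjoint action of $h=\xi_1\p_1-\xi_2\p_2$. It contains all volume-preserving fields of non-zero degree, and by (G) they generate it.

\begin{thm}\label{thmS}
An irreducible representation of $S_{n,b}$ or $\widetilde S_n$ is universally defined if and only if its rank is $2^n$.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{list} and Lemma \ref{quad} as above, since $\xi_1\p_2$ and $\xi_2\p_1$ lie in $\cL$. It remains to prove that $I(\cO)=J(\cO)$.

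Let $L=S_{n,b}$ and $A=\C[t^{\pm1}]\otimes\Lambda(\xi_3,\dots,\xi_n)$. For $f\in A$ and $X\in\Der A$, put
\begin{gather*}
e(f)=f\xi_1\p_2,\quad \bar e(f)=f\xi_2\p_1,\quad h(f)=fh,\quad p(f)=f\p_2,\quad \bar p(f)=f\p_1,\\
\ell(X)=X+(\dv X+b\,Xt)\,\xi_2\p_2,\quad q(X)=\xi_1\ell(X),\quad \bar q(X)=[\bar e,q(X)] .
\end{gather*}
The argument $f=1$ is omitted. The components $\cL_2$, $\cL_1$, $\cL_{-1}$, $\cL_{-2}$ are spanned by the values of $e$; $p,q$; $\bar p,\bar q$; $\bar e$, respectively.

The relations $e^2=0$ and $q(X)q(Y)=0$ follow from finitely many families \eqref{loc} of order $0$ that hold on $\cO$. Let $\cU$ be the quotient of $U^+$ by these relations, and let $K$ be the kernel of $\cU\to\cD(\cO)$.

Since $e^2=0$, the elements $e,h,\bar e$ generate a copy of $M_2(\C)$ in $\cU$. The idempotent $\ep=e\bar e$ is the projection onto the eigenvalue $1$ of $h$, and $\cU\ep\,\cU=\cU$ by (G). The space $\ep\,\cU$ has only the degrees $0,1,2$. By the PBW theorem its components of degrees $0$ and $1$ are $Z=\ep U(\cL_0)$ and $Z\cL_1$. Right multiplication by $\bar e$ embeds the component of degree $2$ into $Z$.

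\emph{Degree $0$.} We have $\ep h(fg)=e(f)\bar e(g)=e(f)\bar e\,e\,\bar e(g)=\ep h(f)h(g)$. The elements $h(f)$ annihilate the zero eigenspace of $h$. So $\ep h(f)x=\ep[h(f),x]$ for $x\in\cL_1$, that is,
\begin{equation}\label{lin}
\ep h(f)q(X)=\ep q(fX),\qquad \ep h(f)p=\ep p(f).
\end{equation}
From $[q(X),\bar p]=\ell(X)$ we get $\ep\ell(X)=\ep q(X)\bar p$. Hence $\ep\ell(fX)=\ep h(f)\ell(X)$. Also,
\[
\ep[q(X),\bar q(Y)]=\ep q(X)\bar e\,q(Y)-\ep q(X)q(Y)\bar e=0 .
\]
All other brackets spanning $\cL_0=[\cL_1,\cL_{-1}]+[\cL_2,\cL_{-2}]$ lie in $h(A)+\ell(\Der A)$. Thus $Z$ is generated by the elements $\ep h(f)$ and $\ep\ell(X)$, which satisfy the defining relations of $\cD(A)$. Their action on $\xi_1A$ shows that $Z\simeq\cD(A)$ and $Z\cap K=0$.

\emph{Degree $1$.} If $[X,Y]=0$, then
\[
\ep\ell(X)q(Y)=\ep q(X)\bar p\,q(Y)=\ep q(X)\ell(Y)=\ep\ell(Y)q(X).
\]
Together with \eqref{lin}, this shows that $Z\cL_1$ is spanned by $Zp$ and the elements $\ep h(f)\ell(X_1)\cdots\ell(X_{m-1})q(X_m)$, where the $X_i$ are coordinate derivations. These elements are supersymmetric in the $X_i$. Such an element annihilates $\xi_1\xi_2A$ and acts on $A$ as $\xi_1fX_1\cdots X_m$. The space $Zp$ annihilates $A$ and acts faithfully on $\xi_1\xi_2A$. So $Z\cL_1\cap K=0$.

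We have proved $\ep K=0$, and hence $\cU K=0$. The antipode preserves our relations and corresponds to taking formal adjoints with respect to the volume form. So $K\cU=0$ as well.

Consequently, $\ep\,\cU$ and $\cU\ep$ embed into a row and a column of $\cD(\cO)=M_4(Z)$. They are flat over the hereditary ring $Z$. Therefore the map $\cU\ep\otimes_Z\ep\,\cU\to M_4(Z)$ is injective. It factors through a surjection onto $\cU$, so $K=0$.

Finally, the automorphism $\exp(t\xi_1\cdots\xi_n\p_t)$ of $\cO$ transforms $\mathrm{vol}$ into $(1+\xi_1\cdots\xi_n)\mathrm{vol}$. It identifies $\Coeff S_{n,0}$ with $\Coeff\widetilde S_n$ and fixes all $e(f)$ and $q(X)$. This gives the result for $\widetilde S_n$.
\end{proof}

\section{Universally defined representations of $K_n$ and $CK_6$}

Let $n\ge3$, and let $L$ be $K_n$ ($n\ne4$), $K_4'\subset K_4$ or $CK_6\subset K_6$. We now denote the odd coordinates by $\theta_i$, and put $\p=\p_t$ and $D_i=\p_i+\theta_i\p$. The superalgebra $K(1|n)=\Coeff K_n$ consists of the vector fields
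\[
K_f=f\p+\tfrac12(-1)^{p(f)}\sum_i(D_if)D_i,\qquad f\in\cO .
\]
We have $[K_f,K_g]=K_{\{f,g\}}$, where $\{f,g\}=K_fg-f'g$. Every $x\in\cL$ has an image $K_f$, and $f$ is called its generating function.

Let $V$ be irreducible and $M=V^*$. Then $M$ is a closed graded submodule of the coinduced module $T(F)$, and it contains the constants $F$. Here $T(F)$ consists of the $F$-valued formal series at the point $o$ given by $t=1$, $\theta=0$. The grading is $\deg(t-1)=2$, $\deg\theta_i=1$. The action is
\begin{equation}\label{act}
\pi(x)=K_f+\Delta f'+\tfrac12\sum_{i<j}(D_iD_jf)F_{ij}+c\,\phi(x),
\end{equation}
where $F_{ij}$ is the action of $E_{ij}-E_{ji}\in\so_n$ on $F$.

The constant $c$ is zero unless $L=K_4'$. In that case, with $\Theta=\theta_1\theta_2\theta_3\theta_4$, it accounts for the central element $(D\Theta)(1)$ of $\g_0$. The differential expression $\phi$ is defined by $\phi(x)=\lambda^{-1}D_4D_3D_2D_1f$ for $x=a(e^{\lambda t})$. To verify \eqref{act}, note that its term of order zero is $\g_{<0}$-equivariant, and that its value at $o$ is the action of the $\g_0$-component of $x$.

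The space $\ker(\partial-1)\subset M$ has dimension $\rank V$. The elements $\theta_i(1)$ make it a graded module over the Clifford algebra $Cl_n$. So the even and odd ranks of $V$ are equal, and
\begin{equation}\label{low}
\rank V\ge2^{\lceil n/2\rceil}.
\end{equation}
If equality holds, then $\so_n$ acts through $Cl_n$ by Schur's lemma. The weights of $V$ are then $(\pm\frac12,\dots,\pm\frac12)$, and for even $n$ the weight spaces have rank one.

\begin{prop}\label{spin}
The irreducible representations of rank $4$ of $K_3$ and $K_4'$, and those of rank $8$ of $CK_6$, are universally defined.
\end{prop}

\begin{proof}
Each of these superalgebras contains the current algebra over $\so_n$. For $n=3$ let $e$ be a root vector. For $n=4,6$ let $e,e'$ be root vectors for $\varepsilon_1+\varepsilon_2$ and $\varepsilon_1-\varepsilon_2$. The weights of $V$ show that $N_\rho$ vanishes on all pairs of these elements.

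Put $\cU=U^+/I(V)$. It suffices to prove that $\cU$ is simple. In $\cU$ we have $e^2=0$, and also $e'^2=ee'=0$ when $n\ne3$. The corresponding quotient of $U(\so_n)$ is finite-dimensional and semisimple, and its irreducible modules are the trivial and the (half-)spin ones.

Adjoin a unit element to $\cU$. Since the weights of $\cL$ are integral, the projection onto the trivial $\so_n$-type is central. It annihilates $\so_n$, and hence $\cL$ by (G). So $\cU$ itself is unital, and left multiplication by $\so_n$ on $\cU$ has only the weights $(\pm\frac12,\dots,\pm\frac12)$.

\emph{The case $n=3$.} Here $\cU=M_2(\C)\otimes Z$ for some algebra $Z$. The currents $J_i(f)$ and the elements $G_i(f)=\theta_i(f)$ generate $\cL$, and they form vector representations of $\so_3$. So we may write $J_i(f)=\sigma_i\otimes j(f)$ and $G_i(f)=\sigma_i\otimes g(f)$, where the $\sigma_i$ are the Pauli matrices and $j(1)=1$. For a suitable multiple $\psi$ of $\theta_1\theta_2\theta_3$ and a constant $\kappa\ne0$, the contact bracket gives
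\begin{gather*}
[J_1(f),G_2(1)]=2iG_3(f),\qquad [J_1(t),G_1(1)]=\psi(1),\\
[J_1(t),\psi(1)]=[\psi(1),\psi(1)]=0,\qquad [G_1(1),\psi(1)]=\kappa J_1(1).
\end{gather*}
The brackets of the currents show that $j$ is multiplicative. The first relation above gives $2g(f)=j(f)g(1)+g(1)j(f)$. Thus $Z$ is generated by $t^{\pm1}=j(t^{\pm1})$, $g=g(1)$ and $\psi=\psi(1)$, and
\[
[t,g]=\psi,\qquad[t,\psi]=0,\qquad\psi^2=0,\qquad g\psi+\psi g=\kappa .
\]
The algebra with these relations is spanned by the monomials $t^k\psi^lg^m$. The substitution $g=\kappa\p_\psi-\psi\p_t$ identifies it with the simple algebra $\cD(\C[t^{\pm1},\psi])$. So $\cU$ is simple.

\emph{The cases $n=4,6$.} Let $\ep\in\cU$ be the projection onto the weight $\mu=(\frac12,\dots,\frac12)$. Only one half-spin type survives in $\cU/\cU\ep\,\cU$, while $\theta_1(1)$ interchanges the two types. Hence $\cU\ep\,\cU=\cU$ by (G), and it suffices to show that $\ep\,\cU\ep$ is simple.

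The weight $\mu$ is extreme, so $\ep\,\cU\ep=\ep U(\cL_0)$ by the PBW theorem. Here $\cL_0$ is the zero weight space. It is spanned by the coefficients of the Virasoro element $v$, of the Cartan currents and, for $K_4'$, of $D\Theta$ (see \cite{CK6} for $CK_6$).

For a root $\beta\perp\mu$, neither of $\mu\pm\beta$ is a weight, so $\ep h_\beta(f)=0$. Complete $e$ to a triple $e,h,\bar e$. As in the proof of Theorem \ref{thmS}, we have $\ep h(fg)=\ep e(f)\bar e(g)=\ep h(f)h(g)$.

By homogeneity, on each weight space the operator corresponding to $v(g)$ is $g\p+\mathrm{const}\cdot g'$. The Cartan currents and $D\Theta$ act there as $\mathrm{const}\cdot g$, and $\bar e(f)$ acts as $f\bar e$. The one or two weights not annihilated by $\bar e$ are linearly independent. Hence we can choose Cartan elements $h_1,h_2$ such that
\[
N_\rho(\bar e,\,v+Dh_1)=1,\qquad N_\rho(\bar e,\,D\Theta+h_2)=0 .
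\]
The second condition concerns $K_4'$ only. Multiplying these relations by $\ep e$ on the left gives
\[
\ep(v+Dh_1)(g)=\ep h(g)v(1),\qquad \ep(D\Theta+h_2)(g)=0 .
\]
So $\ep\,\cU\ep$ is generated by $\ep h(t^{\pm1})$ and $\ep v(1)$. It is a non-zero quotient of $\cD$, and is therefore simple.
\end{proof}

We turn to necessity. Let $u=\sum x_s^2+x_0\in U_2$, where $x_s$ has generating function $f_s$. For differential operators $P,Q$, put $\langle P,Q\rangle=\sum_{s\ge1}(Pf_s)(Qf_s)$. Let $a=\langle1,1\rangle$ and $b_{ij}=\langle D_i,D_j\rangle$. The principal part of $\sum K_{f_s}^2$ is
\begin{equation}\label{princ}
a\p^2+\tfrac12\sum_i(D_ia)D_i\p-\tfrac12\sum_{i<j}b_{ij}D_iD_j .
\end{equation}

\begin{lem}\label{alt}
At least one of the following holds.
\begin{itemize}
\item[(A)] Every $u\in J(M)\cap U_2$ satisfies $a=b_{ij}=0$ and $f_0+2c\sum f_s\phi(x_s)=0$.
\item[(B)] There is a simple ideal $\mathfrak s$ of $\so_n$ such that $\sum\beta_{ij}(D_iD_j+2F_{ij}\p)$ annihilates $M$ for every $(\beta_{ij})\in\mathfrak s$.
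\end{itemize}
\end{lem}

\begin{proof}
If an operator annihilates $M$, then so does its homogeneous component of lowest degree. The space $J(M)\cap U_2$ is $\ad$-invariant. Elements of $\g_{<0}$ supercommute with $\p$ and the $D_i$, and they differentiate the coefficients of $\pi(u)$. So if a coefficient is non-zero for some $u\in J(M)\cap U_2$, we may assume that it is non-zero at $o$.

If $a(o)\ne0$, then $\p^2M=0$, which is impossible. So $a=0$ for all such $u$. Differentiating gives $\langle1,D_j\rangle=\langle1,\p\rangle=0$ and $\langle1,D_iD_j\rangle=-b_{ij}$. By \eqref{act},
\[
\pi(u)=\Bigl(f_0+2c\sum f_s\phi(x_s)\Bigr)\p-\tfrac12\sum_{i<j}b_{ij}(D_iD_j+2F_{ij}\p)+\cdots,
\]
where the omitted terms contain at most one $D_j$ and no $\p$.

If (A) fails, some non-zero operator of the displayed form with constant coefficients annihilates $M$. Such operators form an $\so_n$-submodule of $\C\p\oplus\so_n$ that does not contain $\p$. This gives (B).
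\end{proof}

Let $R\subset U(K(1|n))$ consist of the sums $\sum x_s^2$ whose principal part \eqref{princ} vanishes. It is an $\ad$-invariant subspace.

The quotient of $\Omega$ by the contact form and its differential is
\[
\overline\Omega=\cO[u_1,\dots,u_n]\Big/\Bigl(\sum u_i^2\Bigr),\qquad u_i=d\theta_i,\quad d=\sum u_iD_i .
\]
The superalgebra $K(1|n)$ acts on it by derivations commuting with $d$. Put $\omega=u_1+iu_2$, and extend the action to $\overline\Omega[\omega^{\pm1/2},\log\omega]$.

\begin{lem}\label{pseudo}
Let $G=\omega^{2-n/2}$ for $n\ne4$, and $G=\log\omega$ for $n=4$. Then the ideal generated by $R$ annihilates $G$.
\end{lem}

\begin{proof}
By $\ad$-invariance it suffices to consider $u\in R$. Put $y_j=\langle\p,D_j\rangle=-\langle1,\p D_j\rangle$ and $t_{lij}=\langle D_lD_i,D_j\rangle$. From $D_lb_{ij}=0$ we get $t_{lij}=t_{lji}$. We also have $t_{lij}+t_{ilj}=2\delta_{li}y_j$. These equations have the unique solution
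\[
t_{lij}=\delta_{li}y_j+\delta_{lj}y_i-\delta_{ij}y_l .
\]
Since $K_f\theta_j=\frac12D_jf$, we obtain $u\theta_j=-\frac12y_j+\frac14\sum_it_{iji}=\frac{n-2}4y_j$. Put $D_+=D_1+iD_2$ and $y_+=y_1+iy_2$. Then $u\omega=\frac{n-2}4dy_+$, and
\[
\sum_s(K_{f_s}\omega)^2=\tfrac14\,d\sum_lu_l\langle D_lD_+,D_+\rangle=\tfrac12\,\omega\,dy_+ .
\]
Therefore $uG=\frac14\bigl((n-2)G'+2\omega G''\bigr)dy_+=0$.
\end{proof}

For $n\ge4$, some root vector of $\so_n$ maps $\omega$ to $u_3+iu_4$ and annihilates $u_3+iu_4$. No power of it annihilates $G$, whereas some power annihilates $M$. We conclude:
\begin{itemize}
\item[(P)] If $n\ge4$ and all locality relations of $M$ are mapped into $R$, then $I(M)\ne J(M)$.
\end{itemize}

\begin{thm}\label{thmK}
For $n\ge5$, the superalgebra $K_n$ has no universally defined representations. An irreducible representation of $K_3$ \textup(respectively, $CK_6$\textup) is universally defined if and only if its rank is $4$ \textup(respectively, $8$\textup).
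\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{spin}. Conversely, suppose $I(M)=J(M)$. Since $c=0$, alternative (A) places all locality relations in $R$. For $n\ge5$ this contradicts (P).

Suppose (A) holds and $n=3$. Then $G=\omega^{1/2}$ generates a two-dimensional $\so_3$-module. The elements of positive weight in $\cL$ have generating functions $(\theta_1+i\theta_2)g(t,\theta_3)$, and they annihilate $\omega$. So $U(\cL)G$ is locally finite over $\so_3$, with weights at most $\frac12$. Thus $e^2$ annihilates it. By Lemma \ref{pseudo} and maximality, its annihilator is $J(M)$. But $e^2$ has a non-zero principal part, contrary to (A).

Hence (B) holds with $\mathfrak s=\so_n$. Let $Cl_n$ now be generated by the $D_i$, with $\p=1$. For $m\in\ker(\p-1)\subset M$, define $\varphi_m\colon Cl_n\to F$ by $\varphi_m(P)=(Pm)(o)$. The map $m\mapsto\varphi_m$ is injective. By (B),
\[
\varphi_m(-\tfrac12PD_iD_j)=F_{ij}\varphi_m(P).
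\]
So $\varphi_m$ is an $\so_n$-homomorphism from a sum of (half-)spin modules, each occurring $2^{\lceil n/2\rceil}$ times. Therefore $F$ is a (half-)spin module, and equality holds in \eqref{low}. This settles $K_3$ and $CK_6$.

For $K_n$, $n\ge5$, an induced module can be reducible only if the $\so_n$-highest weight is $(k,0,\dots,0)$ \cite[Theorem 5.1]{BKL}. So $\rank V=2^n\dim F$, a contradiction.
\end{proof}

\section{Universally defined representations of $K_4'$}

\begin{thm}\label{thmK4}
An irreducible representation of $K_4'$ is universally defined if and only if its rank is $4$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{spin}. Suppose $I(M)=J(M)$. We label the irreducible modules of $\so_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ by pairs of spins.

\emph{Step 1: both spins of $F$ are at most $\frac12$.} Let $F=F_1\otimes F_2$ with $\dim F_1\ge3$. Obtain $\widetilde F$ by replacing $F_1$ with the Verma module of the same highest weight. Up to a scalar, the Casimir relation is the only element of degree at most two in $U(\mathfrak{sl}_2)$ that annihilates $F_1$. So every element of degree at most two in $U(\g_0)$ that annihilates $F$ also annihilates $\widetilde F$.

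Apply this to the term of order zero of $\pi(u)$, where $u\in J(M)\cap U_2$. We see that $J(M)\cap U_2$, and hence $I(M)$, annihilates the constants in $T(\widetilde F)$. This is a contradiction, since some root vector is nilpotent on $M$ but not on $\widetilde F$.

\emph{Step 2: alternative \textup{(B)} implies $\rank V=4$.} Let $\bigoplus M_r=\ker\p\subset M$, where $M_r\subseteq\Lambda^r\otimes F$. This space is dual to $V/DV$. By (B) it is annihilated by $\sum\beta_{ij}\p_i\p_j$ for $\beta\in\mathfrak s$. Taking $\mathfrak s$ to be the second ideal, we get
\[
M_0=F,\quad M_1\subseteq(\tfrac12,\tfrac12)\otimes F,\quad M_2\subseteq(1,0)\otimes F,\quad M_3=M_4=0 .
\]
Moreover, $\dim M_1=\dim M_0+\dim M_2$.

The last non-zero $M_r$ is the component of extreme degree in the conformal dual of $V$, so it consists of singular vectors there. Any constituent of it with a spin $\ge1$ would give a non-trivial irreducible subquotient. By maximality, this subquotient would have annihilator $S(J_\rho)$ and would be universally defined, contrary to Step 1. So the last non-zero $M_r$ has spins at most $\frac12$.

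Hence $M_2=0$ or $M_2\simeq F$. For $\dim F=1,2,4$, the constituents of $(\frac12,\frac12)\otimes F$ have dimensions $\{4\}$, $\{2,6\}$, $\{1,3,3,9\}$, respectively. No sum of them equals $2\dim F$, so $M_2=0$. Then $M_1$ has spins at most $\frac12$ and dimension $\dim F$. This forces $\dim F=2$, so the rank is $4$.

\emph{Step 3: alternative \textup{(A)} is impossible.} Assume (A), and let the relations \eqref{loc} for $a,b,N$ annihilate $M$. By (P) it suffices to show that they are mapped into $R$. This is clear for $c=0$, so let $c\ne0$.

Write the generating functions of $a(e^{\lambda t})$ and $b(e^{\mu t})$ as $e^{\lambda t}f$ and $e^{\mu t}g$, and drop the exponentials. Let $f^r,g^r$ be their components in $\Lambda^r$. Then $f^4=\lambda u\Theta$ and $g^4=\mu v\Theta$ with polynomials $u,v$.

Put $\nu=\lambda+\mu$, and let $\deg$ denote the degree in $\lambda$ for fixed $\nu$. Call a polynomial \emph{small} if its degree is less than $N$. A translation invariant bidifferential expression vanishes on \eqref{loc} exactly when its value on $(f,g)$ is small.

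Let $\bar t,\bar\theta_i$ be the symbols of $\p,\p_i$. Put $\cE=\sum\theta_i\bar\theta_i$ and $\nabla=\sum\bar\theta_i\p_i$, and let $\sigma(f)$ be twice the symbol of $K_f$. Then
\begin{gather*}
\sigma(f^r)=(2-r)f^r\bar t+(\lambda\cE-\nabla)f^r,\qquad \phi(f^r)=\lambda^{3-r}{*f^r},\\
\{f^r,g^s\}=\bigl((1-\tfrac r2)\mu-(1-\tfrac s2)\lambda\bigr)f^rg^s+\tfrac12(-1)^r\sum\p_if^r\,\p_ig^s .
\end{gather*}
Here $*$ is the Hodge map up to a sign depending on $r$, with $*\Theta=1$. By (A), the polynomials
\begin{equation}\label{sm}
\sigma(f)\sigma(g)\quad\text{and}\quad\{f,g\}+2cw,\qquad\text{where } w=f\phi(g)+\phi(f)g,
\end{equation}
are small. We must deduce that $\{f,g\}$ is small. Interchanging $f$ and $g$ only changes the sign of $c$ in this claim, so there are three cases.

Let $\Sigma_k$ be the part of $\sigma(f)\sigma(g)$ that is free of $\bar t$ and has degree $k$ in $\theta$. Put
\[
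X=\lambda f^0\cE-\nabla f^2,\qquad Y=\mu g^0\cE-\nabla g^2 .
\]
Choose isotropic coordinates $\xi_1,\eta_1,\xi_2,\eta_2$ with $\cE=\sum(\xi_i\bar\eta_i+\eta_i\bar\xi_i)$, and put $n_i=\xi_i\eta_i$.

By Borel's fixed point theorem, an equivariant bilinear map has no zero divisors if it is non-zero on every pair of highest weight vectors. Degrees then add under this map. This applies to the products $XY$, $X\nabla g^1$, $X\nabla g^3$ and $\nabla f^4\nabla g^1$. Indeed, the highest weight vectors are $\cE$, $\nabla(\xi_1\xi_2)$, $\nabla(\xi_1\eta_2)$ for $X$ and $Y$, and $\xi_1$, $\xi_1n_2$, $\Theta$ for $g^1$, $g^3$, $f^4$. All the resulting products are non-zero.

\emph{Case 1: $f$ and $g$ are even.} Since $\Sigma_2=XY$, the tensor $X\otimes Y$ is small. Modulo small terms, $\{f,g\}$ equals $\nu(\mu f^0v-\lambda ug^0)\Theta$, and the $\Lambda^4$-component of $w$ equals $\nu uv\Theta$. Using also the coefficient of $\bar t^2\Theta$ in \eqref{sm}, we see that
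\[
\mu f^0v+\lambda ug^0\qquad\text{and}\qquad\mu f^0v-\lambda ug^0+2cuv
\]
are small. Suppose $\mu f^0v$ has degree $m\ge N$. Then so has $\lambda ug^0$, and $\deg uv=2m-\deg(\lambda\mu f^0g^0)>m$. This is impossible. Hence $\{f,g\}$ is small.

\emph{Case 2: $f$ and $g$ are odd.} Now
\[
\Sigma_2=-\cE(\mu\nabla f^1\,g^1+\lambda f^1\nabla g^1)+\nabla f^1\nabla g^3-\nabla g^1\nabla f^3 .
\]
Project onto the $O(4)$-type of traceless symmetric tensors, which does not occur in $\Lambda^1\otimes\Lambda^3$. Since $\cE\bar\xi_1\xi_1\ne0$, we get a non-zero multiple of $\lambda-\mu$ times the Cartan product of $f^1$ and $g^1$. So $\lambda f^1\otimes g^1$ is small.

The map $x\otimes y\mapsto\nabla x\nabla y$ is injective on $\Lambda^1\otimes\Lambda^3$, because it is non-zero on both $GL_4$-constituents. Indeed, it is non-zero on $\theta_1\otimes\theta_1\theta_2\theta_3$, and it becomes $3xy$ for $\bar\theta=\theta$. So $f^1\otimes g^3-g^1\otimes f^3$ is small. Therefore
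\[
w=\nu(\mu-\lambda)f^1{*g^1}+f^1{*g^3}-g^1{*f^3}
\]
is small, and so is $\{f,g\}$.

\emph{Case 3: $f$ is even and $g$ is odd.} Since $\Sigma_1=-X\nabla g^1$, the tensor $X\otimes g^1$ is small. Put
\[
m_1=\deg(\lambda X\otimes g^1)\le N,\qquad m_2=\deg(X\otimes g^3),\qquad m_3=\deg(f^4\otimes g^1),
\]
and let $m=\max m_i$. Then $\deg\{f,g\}\le m$, so we may assume $m\ge N$. We have
\[
\Sigma_3=X(\mu\cE g^1-\nabla g^3)+(\nabla f^4-\lambda\cE f^2)\nabla g^1 .
\]

Suppose $m_1<m$. Since $\Sigma_3$ is small, we must have $m_2=m_3=m$. Then $\deg(ug^3)=2m-m_1>m$. But $ug^3$ is the only term of the $\Lambda^3$-component of $w$ whose degree can exceed $m$. This contradicts \eqref{sm}. So $m_1=m=N$.

It remains to show that the coefficient of $\lambda^N$ in $\{f,g\}$ vanishes. Let $k=\deg X$ and $l=\deg g^1$. From now on $f^0,f^2,f^4,g^1,g^3$ denote their own coefficients at $\lambda^{k-1},\lambda^k,\lambda^{k+1},\lambda^l,\lambda^{l+1}$, respectively. No higher powers occur. We have $(f^0,f^2)\ne0$, $g^1\ne0$ and
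\begin{equation}\label{E}
(\nabla f^2-f^0\cE)(\cE g^1+\nabla g^3)+(\nabla f^4-\cE f^2)\nabla g^1=0 .
\end{equation}
The coefficient in question is the $\Lambda^3$-component of $\{f,g\}$ at $\lambda=1$, $\mu=-1$. Denote it by $r$.

Let $\iota\colon\Lambda^1\to\Lambda^3$ be the equivariant map with $\iota\xi_1=\xi_1n_2$. Write $g^3=\iota\gamma$, $f^4=\kappa n_1n_2$ and $f^2=f_++f_-$, where $f_\pm$ lies in the constituent containing $n_1\pm n_2$. Let $\Lambda^2\simeq\so_4$ act on $\Lambda^1$, normalized by $n_1\cdot\xi_1=\xi_1$.

Consider the test vectors $f^2=s_1n_1+s_2n_2$, $g^1=\alpha\xi_1$, $\gamma=\beta\xi_1$. Put $A_i=\xi_i\bar\eta_i$ and $B_i=\eta_i\bar\xi_i$. The left side of \eqref{E} becomes
\begin{multline*}
\bigl((s_1-f^0)\beta+(\kappa-s_2)\alpha\bigr)A_1\bar\xi_1n_2
+\bigl((\kappa+s_2)\alpha-(s_1+f^0)\beta\bigr)n_1\bar\xi_1(A_2-B_2)\\
-2(s_1+f^0)\alpha\,n_1\bar\xi_1(A_2+B_2)-2(s_2\beta+f^0\alpha)\,\xi_1A_2B_2 ,
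\end{multline*}
while $r=-\frac12\bigl((f^0+s_1)\beta+(\kappa+s_2)\alpha\bigr)\xi_1n_2$. The four displayed coefficients span the same space as the four independent forms
\begin{equation}\label{forms}
(s_1+s_2)(\alpha-\beta),\quad(s_1-s_2)(\alpha+\beta),\quad\kappa\alpha-f^0\beta,\quad(f^0+s_1)\alpha .
\end{equation}

The left side of \eqref{E} takes values in $\Lambda^3\otimes\Lambda^2=(\frac32,\frac12)\oplus(\frac12,\frac32)\oplus2(\frac12,\frac12)$. Its first two components are Cartan products of $f_\pm$ with fixed linear combinations of $g^1$ and $\gamma$. By \eqref{forms}, these combinations are non-zero multiples of $g^1\mp\gamma$. Cartan products have no zero divisors, so \eqref{E} gives
\begin{equation}\label{cart}
f_+\otimes(g^1-\gamma)=0,\qquad f_-\otimes(g^1+\gamma)=0 .
\end{equation}

The equivariant bilinear expressions with values in $\Lambda^1$ are spanned by the eight products of $f^0,\kappa,f_+,f_-$ with $g^1,\gamma$. They are therefore determined by their values on the test vectors. So \eqref{E}, \eqref{forms} and \eqref{cart} give
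\[
\kappa g^1=f^0\gamma,\qquad(f^0+f^2)\cdot g^1=0 .
\]
The second equality shows that $f^2\ne0$. Hence $\gamma=\pm g^1$ by \eqref{cart}. Finally,
\[
r=-\tfrac12\,\iota\bigl((f^0+f^2)\cdot\gamma+\kappa g^1+(f_+-f_-)\cdot g^1\bigr)=-\iota\bigl((f^0+f^2)\cdot\gamma\bigr)=0 .
\]

Thus $\{f,g\}$ is small in all three cases, which completes Step 3. The theorem follows from Lemma \ref{alt} and Step 2.
\end{proof}

\end{document}
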